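\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\CR}{\mathcal R}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}

\title[A Short Proof of Positivity and Continuity]{A Short Proof of Uniform Positivity and Continuity of Lyapunov Exponents for $C^2$ Cosine-Type Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wang and Zhang that, for $C^2$ cosine-type potentials, Diophantine frequencies and large coupling $\lambda$, the Lyapunov exponent is uniformly positive and weak H\"older continuous in the energy. We obtain the lower bound $\log\lambda-C$, and H\"older continuity of both the Lyapunov exponent and the integrated density of states. The proof opens a spectral gap at a given energy by raising the potential on a sparse set of sites, and then thins out this set by induction. A resonance is handled by multiplying two determinants.
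\end{abstract}

\maketitle

\section{{\bf Introduction}}

We study the Schr\"odinger operators on $\ell^2(\Z)$ given by
\[
(H_xu)_n=u_{n+1}+u_{n-1}+\lambda v(x+n\alpha)u_n ,
\]
with continuous potential $v:\T=\R/\Z\to\R$, coupling $\lambda>0$, phase $x\in\T$ and irrational frequency $\alpha$. Solutions of $H_xu=Eu$ are propagated by the cocycle
\[
A(x)=\begin{pmatrix}E-\lambda v(x)&-1\\1&0\end{pmatrix},\qquad A_n(x)=A(x+(n-1)\alpha)\cdots A(x),
\]
whose Lyapunov exponent is
\[
L(E,\lambda)=\lim_{n\to\infty}\frac1n\int_\T\log\|A_n(x)\|\,dx .
\]

We take two classical facts from spectral theory. First, for almost every $x$, the normalized eigenvalue counting measures of the restrictions of $H_x$ to $[1,n]$ converge weakly to a probability measure $dN$ that does not depend on $x$ \cite{AS}. Its distribution function $N$ is the integrated density of states (IDS). Second, the Thouless formula
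\begin{equation}\label{thouless}
L(E,\lambda)=\int\log|E-E'|\,dN(E')
\end{equation}
holds for every real $E$ \cite{CS}. The rest of the argument is elementary and is given in full.

\subsection{Statement of Main Results}
We assume that $v\in C^2(\T,\R)$ is of \emph{cosine type}: it has exactly two critical points, and $v''\ne0$ at both. We also assume that $\alpha$ is \emph{Diophantine}: for some $\gamma>0$ and $\tau\ge1$,
\begin{equation}\label{dc}
|n\alpha|_\T\ge\gamma|n|^{-\tau}\quad\text{for all }n\in\Z\setminus\{0\},
\end{equation}
where $|\cdot|_\T$ is the distance to the nearest integer. This covers every pair $(v,\alpha)$ in the main theorems of Wang and Zhang \cite{WZ}.

\begin{theorem}\label{t.main}
There are constants $\lambda_0$ and $C$, depending only on $v,\gamma,\tau$, such that
\[
L(E,\lambda)\ge\log\lambda-C\quad\text{for all }E\in\R,\ \lambda\ge\lambda_0 .
\]
In particular, for each $\varepsilon>0$ we have $L(E,\lambda)>(1-\varepsilon)\log\lambda$ for all $E\in\R$ and all $\lambda\ge\max\{\lambda_0,e^{2C/\varepsilon}\}$.
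\end{theorem}

\begin{theorem}\label{t.cont}
There are $\sigma=\sigma(\tau)>0$ and $C=C(v,\gamma,\tau)$ such that, for $\lambda\ge\lambda_0$ and $|E-E'|\le1$,
\[
|L(E,\lambda)-L(E',\lambda)|+|N(E)-N(E')|\le C|E-E'|^{\sigma}.
\]
\end{theorem}

These statements contain Theorems 1 and 2 of \cite{WZ}, which give the lower bound $(1-\varepsilon)\log\lambda$ and a weak H\"older modulus of continuity. Both improvements follow from later work recalled below. The contribution of this paper is the proof.

\subsection{Remarks on Positivity of Lyapunov exponents}
For analytic potentials, positivity at large coupling comes from subharmonicity, as in Herman \cite{He} and Sorets--Spencer \cite{SS}. For $C^2$ cosine-type potentials, the proofs we know of are inductions on scales, of two kinds.

The first kind follows eigenvalues of finite boxes as functions of the phase. It begins with the localization theorems of Sinai \cite{Si} and, for even $v$, Fr\"ohlich--Spencer--Wittwer \cite{FSW}. It was developed further by Forman--VandenBoom \cite{FV} and Cao--Shi--Zhang \cite{CSZ1,CSZ2}. The second kind follows directions under the projective action of the cocycle. Bjerkl\"ov \cite{Bj} obtained the bound $\frac23\log\lambda$ in this way. Wang and Zhang \cite{WZ}, building on Young \cite{Yo}, obtained $(1-\varepsilon)\log\lambda$, and Liang--Kung \cite{LK} extended positivity to weak Liouville frequencies.

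In both kinds of proof the main difficulty is a resonance between the two zeros of $v-E/\lambda$. The functions being followed then change shape abruptly. This is the source of the type III functions and their bifurcation in \cite{WZ}, and of the interlacing arguments in \cite{FV,CSZ2}. Three choices let us avoid this analysis.

\begin{itemize}
\item We follow a determinant. At a resonance, the new determinant is the product of the two old ones, up to a negligible error. Two simple zeros become a nondegenerate double zero by the Leibniz rule.
\item We do not restrict to boxes during the induction. We add $1$ to the rescaled potential on the resonant sites and work on all of $\Z$. No boundary has to be adapted to earlier scales, and one identity carries the Green's function to the next scale.
\item We only count eigenvalues, and recover $L$ from \eqref{thouless}. So polynomial bounds suffice, and the decay rate of the Green's function may tend to zero along the induction.
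\end{itemize}

The closest earlier argument is Bourgain's \cite{Bo} for the almost Mathieu operator, extended to analytic potentials in \cite{CSZ3}. It fixes the energy, follows the zeros in the phase of the determinant of a Schur complement, and deduces a bound on the IDS. We take this outline from there. Those papers locate zeros by complex analysis, while we use a lower bound on one real derivative. The division into simple and double resonances goes back to \cite{Si,FSW}, and Eliasson \cite{El} propagated lower bounds on derivatives through products. Filling potential wells to obtain an invertible reference operator is a standard semiclassical device; see Helffer--Sj\"ostrand \cite{HS}.

\subsection{Remarks on Regularity of Lyapunov exponents}
In \cite{WZ}, continuity is derived from a large deviation theorem and the Avalanche Principle of Goldstein--Schlag \cite{GS}. We need neither. H\"older continuity was later proved by Liang--Wang--You \cite{LWY}, and the exponent $\frac12$ by Xu--Ge--Wang \cite{XGW}. Cao--Shi--Zhang \cite{CSZ2} bound the IDS with every exponent below $\frac12$, uniformly at large coupling. Their bound also implies Theorem~\ref{t.main} through \eqref{thouless}. Our exponent $\sigma$ is much smaller, and we have not tried to improve it.

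\subsection{Generalization and Further Developments}
The proof treats one energy at a time and uses only that $v-E/\lambda$ has at most two zeros, counted with multiplicity. This gives a local statement, which applies for instance near a unique nondegenerate maximum, as in \cite[Corollary 2]{WZ}.

\begin{corollary}\label{c.local}
Let $v\in C^2(\T,\R)$ be arbitrary and let $\alpha$ satisfy \eqref{dc}. Let $J$ be a compact interval such that, for each $t\in J$, the function $v-t$ has no zero, or exactly two zeros, both simple, or exactly one zero, of order two. Then Theorems~\ref{t.main} and~\ref{t.cont} hold for $E,E'\in\lambda J$, with $\lambda_0$ and $C$ depending also on $J$.
\end{corollary}

It seems plausible that the method extends to smoother potentials with more zeros. We do not pursue this here.

\subsection{Structure of the Paper}
Section~\ref{s.prelim} sets up the inductive hypothesis and states three lemmas, whose short proofs are in Appendix~\ref{s.app}. Section~\ref{s.start} verifies the hypothesis at a first scale, and Section~\ref{s.ind} passes from one scale to the next. Sections~\ref{s.pos} and~\ref{s.cont} prove the two theorems and the corollary.

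\section{{\bf Preliminaries}}\label{s.prelim}

Constants $C$, and the meaning of ``$K$ is large'', depend only on $v,\gamma,\tau$. They never depend on $E$ or $\lambda$. We write $B(c,r)\subset\T$ for the closed arc with center $c$ and radius $r$, and $1_R$ for the coordinate projection onto $R\subset\Z$.

For a matrix $X$ indexed by subsets of $\Z$ and for $0<d\le\infty$, put
\[
|X|_d=\sup_m\sum_n|X_{mn}|e^{|m-n|/d}.
\]
These norms are complete, submultiplicative and nonincreasing in $d$. For $d<\infty$, a matrix of finite norm is bounded on $\ell^2$. If $X$ is a $C^2$ function of the phase, put
\[
\|X\|_d=\max_{0\le k\le2}|X^{(k)}(x)|_d ,
\]
where $x$ is the phase under discussion. Then $\|XY\|_d\le4\|X\|_d\|Y\|_d$. We omit the index when $d=\infty$, and we treat scalars as $1\times1$ matrices.

Fix $E\in\R$ and $\lambda\ge1$. Set $t=E/\lambda$ and $w=v-t$, and write
\[
h(x)=\lambda^{-1}(H_x-E)=\lambda^{-1}\Delta+W(x),\qquad W(x)=\operatorname{diag}\big(w(x+n\alpha)\big),
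\]
where $(\Delta u)_n=u_{n+1}+u_{n-1}$. To \emph{fill} a set $R\subset\Z$ is to add $1$ to the potential on $R$. When the filled operator is invertible, we write
\[
G_R(x)=(h(x)+1_R)^{-1}.
\]
Sets of sites are always held fixed when we differentiate in $x$. For $G=G_R$ we have $G'=-GW'G$ and $G''=2GW'GW'G-GW''G$. Hence
\begin{equation}\label{jets}
\|G_R\|_d\le C(1+|G_R|_d)^3 .
\end{equation}
We will also use the resolvent identity
\begin{equation}\label{res}
G_{\tilde R}-G_R=G_R(1_R-1_{\tilde R})G_{\tilde R}.
\end{equation}

The first two lemmas are elementary facts about determinants and about functions of one variable.

\begin{lemma}\label{l.det}
Let $X,Y$ be $C^2$ functions with values in the $s\times s$ matrices. At any point where $|X|\le1$ and $|Y|\le1$,
\begin{gather*}
|X^{-1}|\le s/|\det X|\quad\text{if }\det X\neq0,\qquad \|\det X\|\le s^2(1+\|X\|)^2,\\
\|\det X-\det Y\|\le s^3(1+\|X\|+\|Y\|)^2\|X-Y\| .
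\end{gather*}
\end{lemma}

\begin{lemma}\label{l.nodes}
Let $Q\ge1$, $0<\rho\le 1/(12Q)$ and $p\in\{1,2\}$. Let $f$ be a real $C^2$ function on a compact interval $I$ with $|f^{(p)}|\ge1/Q$, and let $Z=\{x\in I:|f(x)|\le\rho^5\}$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $p=2$, and $Z$ is nonempty with diameter at most $\rho$.
\item[(ii)] There are at most $p$ points of $Z$, called \emph{nodes}, such that every point of $Z$ is within $\rho^3$ of a node. Distinct nodes are more than $\rho$ apart, and $|f'(a)|\ge\rho/(3Q)$ at each node $a$.
\end{enumerate}
\end{lemma}

Next we describe the sets that will be filled.

\begin{defi}
A \emph{system} consists of a radius $0<r\le\frac1{20}$ and a list, possibly empty, of \emph{wells} $(c_j,S_j,p_j)$. Each well has a center $c_j\in\T$, a finite nonempty shape $S_j\subset\Z$ and an order $p_j\in\{1,2\}$. We require $\sum_jp_j\le2$.

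A \emph{cluster} at the phase $x$ is a set $n+S_j$ whose \emph{offset} $|x+n\alpha-c_j|_\T$ is at most $5r$. Its \emph{label} is $(j,n)$. Let $\CR(x,s)$ be the union of the clusters at $x$ with offset at most $s$. A set $R$ is \emph{admissible at $x$} if it is a union of clusters at $x$ and contains $\CR(x,r)$.
\end{defi}

The freedom between $r$ and $5r$ lets us keep $R$ fixed while $x$ moves. Indeed, the set $R_j=\CR(c_j,3r)$ contains $S_j$ and is admissible at every $x\in B(c_j,2r)$. For such $x$, define
\[
M_j(x)=\big(1-G_{R_j}(x)\big)\big|_{S_j\times S_j},\qquad f_j(x)=\det M_j(x).
\]
Thus $f_j$ is the perturbation determinant for removing the filling from the single cluster $S_j$. Here is the whole inductive hypothesis.

\begin{defi}
Let $\beta=50\tau$. A system is \emph{$K$-good} if $r\ge K^{-\beta}$, every $S_j$ lies in $[-K,K]$, and the following hold for some $d\in(0,K]$.
\begin{enumerate}
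\item[(G1)] At every phase, clusters with different labels are at distance at least $Kd$ from each other.
\item[(G2)] If $R$ is admissible at $x$, then $G_R(x)$ exists and $|G_R(x)|_d\le K^\beta$.
\item[(G3)] On $B(c_j,2r)$ we have $|M_j|\le1-1/K$ and $|f_j^{(p_j)}|\ge K^{-\beta}$.
\end{enumerate}
\end{defi}

By (G1), the clusters at a given phase are disjoint. If $T$ is a union of clusters at $x$ with offsets at most $2r$, let $D_T(x)$ be the block diagonal matrix that has the block $M_j(x+n\alpha)$ on each cluster $n+S_j$ of $T$, and is zero elsewhere. The last lemma says that distinct clusters barely interact.

\begin{lemma}\label{l.local}
Consider a $K$-good system with $K$ large. Let $R$ be admissible at $x$, and let $T\subset R$ be a union of clusters with offsets at most $2r$. Then
\[
\big\|1_T(1-G_R)1_R-D_T\big\|_{2d}\le e^{-K/3}.
\]
\end{lemma}

\section{{\bf Getting started}}\label{s.start}

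\begin{lemma}[Starting Lemma]\label{l.start}
For every large $K$ there is $\lambda_0=\lambda_0(v,K)\ge1$ such that a $K$-good system exists for all $\lambda\ge\lambda_0$ and all $E\in\R$.
\end{lemma}

\begin{proof}
The function $v$ is strictly monotone on the two arcs between its critical points. So $w=v-t$ has no zero, two simple zeros, or one zero of order two. Take the zeros as centers, their orders as the $p_j$, and $S_j=\{0\}$. The function $g=w/(1+w)$ vanishes at $c_j$ to the same order as $w$. Hence, for some small $r\ge\theta>0$:
\begin{enumerate}
\item[(a)] the arcs $B(c_j,5r)$ are disjoint, and $|w|\le\frac14$ on them;
\item[(b)] $|g^{(p_j)}|\ge\theta$ on $B(c_j,2r)$;
\item[(c)] $|w|\ge\theta$ outside the arcs $B(c_j,r)$.
\end{enumerate}
If $r$ and $\theta$ are chosen with room to spare, the same system satisfies (a)--(c) for all nearby $t$. If $\operatorname{dist}(t,v(\T))\ge1$, the system with no wells satisfies them. By compactness, there is $\theta=\theta(v)>0$ such that every $t\in\R$ has a system with $S_j=\{0\}$, $r\ge\theta$ and (a)--(c).

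Let $K\ge2/\theta$ and $d=1/K$. By (a), clusters with different labels are different single sites, which is (G1).

Let $R$ be admissible at $x$. By (a) and (c), the diagonal entries of $W+1_R$ have modulus at least $\theta$. Also $|\lambda^{-1}\Delta|_d=2e^K/\lambda$. For $\lambda\ge4e^K/\theta$, the Neumann series gives $|G_R|_d\le2/\theta\le K^\beta$, which is (G2).

Finally, $G_R-(W+1_R)^{-1}=-\lambda^{-1}G_R\,\Delta\,(W+1_R)^{-1}$. The bound \eqref{jets} applies to both inverses, so $\|M_j-g\|\le C/\lambda$ on $B(c_j,2r)$. Since $|g|\le\frac13$ there, (G3) follows from (b) for large $\lambda$.
\end{proof}

\section{{\bf The Induction}}\label{s.ind}

\subsection{Statement of the Induction Theorem}

\begin{theorem}[Iteration]\label{t.iter}
Let $K$ be large, and suppose that there is a $K$-good system. Then there is a $K_+$-good system, with radius $r_+$, such that
\[
K^{7\beta}\le K_+\le K^{21\beta},\qquad r_+\le K_+^{-3\tau}.
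\]
\end{theorem}

\subsection{Proof of the Induction}
Put
\[
Q=K^{7\beta},\qquad \rho=Q^{-9\tau}.
\]
These are fixed powers of $K$, so the error in Lemma~\ref{l.local} is smaller than any given power of $\rho$ once $K$ is large. We have $\#S_j\le3K$, and $\|M_j\|\le CK^{3\beta}$ by \eqref{jets}. Thus Lemma~\ref{l.det} and (G3) give
\begin{equation}\label{fbounds}
\|f_j\|\le Q\quad\text{and}\quad|f_j^{(p_j)}|\ge1/Q\quad\text{on }B(c_j,2r).
\end{equation}
Also $r\ge1/Q\ge100\rho$. The plan is to keep a cluster filled only if its phase is near the set
\[
Z_j=\{x\in B(c_j,r):|f_j(x)|\le\rho^5\}.
\]

\subsubsection{{\bf The new wells}}
Apply Lemma~\ref{l.nodes} to each $f_j$ on $B(c_j,r)$. If (i) occurs, then there is only one well. Otherwise there are at most two nodes in total. We write $(a,j)$ for a node $a$ of $f_j$. By \eqref{fbounds}, such a node satisfies
\begin{equation}\label{nearnode}
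|f_j|\le101Q\rho^3\quad\text{and}\quad|f_j'|\ge\rho/(4Q)\quad\text{on }B(a,100\rho^3).
\end{equation}
Call two nodes $(a_1,j_1)$ and $(a_2,j_2)$ \emph{resonant} if
\begin{equation}\label{reson}
|a_1+m\alpha-a_2|_\T\le10\rho^3\quad\text{for some }|m|\le2Q^2 .
\end{equation}
We now define the new system, and attach a function $F$ to each new well.

\medskip
\noindent{\bf Case I: alternative (i) occurs.} Pick $a\in Z_j$. Take the single well $(a,S_j,2)$, with
\[
r_+=\rho,\qquad K_+=Q,\qquad F=f_j.
\]

\noindent{\bf Case II: (i) does not occur, and there is no resonant pair.} Take one well $(a,S_j,1)$ for each node $(a,j)$, with
\[
r_+=\rho^3,\qquad K_+=Q,\qquad F=f_j.
\]

\noindent{\bf Case III: there is a resonant pair.} Fix $m$ as in \eqref{reson}. Take the single well $\big(a_1,\,S_{j_1}\cup(m+S_{j_2}),\,2\big)$, with
\[
r_+=11\rho^3,\qquad K_+=Q^3,\qquad F(x)=f_{j_1}(x)f_{j_2}(x+m\alpha).
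\]
Here the labels $(j_1,0)$ and $(j_2,m)$ are different, because two nodes of the same function are more than $\rho$ apart.

\medskip
In every case the new shapes lie in $[-K_+,K_+]$. Since $\beta\ge45\tau+1$,
\begin{equation}\label{sizes}
K_+^{-\beta}\le\rho^5/Q\le r_+\le\rho\le K_+^{-3\tau}.
\end{equation}
Objects of the new system carry the index $+$. The construction has three properties.
\begin{enumerate}
\item[(P1)] At every phase, each new cluster is the union of one or two old clusters with offsets at most $2r$.
\item[(P2)] If $x+n\alpha\in Z_j$, then $n+S_j\subset\CR_+(x,r_+)$.
\item[(P3)] For each new well $(c,S,p)$, we have $F=\det(D_S|_{S\times S})$ and $|F^{(p)}|\ge2\rho^3$ on $B(c,2r_+)$.
\end{enumerate}

For (P1), note that $a\in B(c_j,r)$ for all the chosen points, so the old offsets are at most $r+5r_++10\rho^3\le2r$.

For (P2), Lemma~\ref{l.nodes} places $x+n\alpha$ within $\rho$ of $a$ in Case I, and within $\rho^3$ of a node of $f_j$ in the other cases. This settles everything except the second node in Case III. For that node, \eqref{reson} gives $x+(n-m)\alpha\in B(a_1,11\rho^3)$, and $n+S_{j_2}$ is part of the new cluster located at $n-m$.

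For (P3), the identity is the definition of $D_S$. The inequality follows from \eqref{fbounds} in Case I and from \eqref{nearnode} in Case II. In Case III, \eqref{nearnode} applies to both factors of $F$. Since $\rho\le Q^{-9}$, the Leibniz rule gives
\[
|F''|\ge2\Big(\frac{\rho}{4Q}\Big)^2-2\cdot101Q\rho^3\cdot Q\ge2\rho^3 .
\]

It remains to check (G1)--(G3) for the new system. We take $d_+=K_+$.

\subsubsection{{\bf Separation}}
Suppose that two new clusters with labels $(i,n)\ne(i',n')$ are at distance less than $K_+^2$. Let $c$ and $c'$ be the centers of their wells. Then
\[
|n'-n|\le2K_+^2,\qquad |c+(n'-n)\alpha-c'|_\T\le10r_+ .
\]
If $i=i'$, then \eqref{dc} and \eqref{sizes} give $\gamma(2K_+^2)^{-\tau}\le10K_+^{-3\tau}$, which is false for large $K$. If $i\ne i'$, then we are in Case II and the two nodes are resonant, a contradiction. This proves (G1).

\subsubsection{{\bf The Green's function}}
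Let $R_+$ be admissible at $x$ for the new system, and put
\begin{equation}\label{RT}
R=R_+\cup\CR(x,r),\qquad T=R\setminus R_+ .
\end{equation}
By (P1), $R$ is admissible for the old system, and $T$ is a union of old clusters with offsets at most $r$. By (P2), each cluster $n+S_j$ of $T$ has $|f_j(x+n\alpha)|>\rho^5$. Regard $D_T$ as a $T\times T$ matrix. Its blocks live on sets of diameter at most $2K$, so Lemma~\ref{l.det} gives
\[
|D_T^{-1}|_{K_+}\le e^{2K/K_+}\cdot3K\rho^{-5}\le4K\rho^{-5}.
\]
Let $X=(1-G_R)|_{T\times T}$. Since $K_+\ge2d$, Lemma~\ref{l.local} gives $|X-D_T|_{K_+}\le e^{-K/3}$. By the Neumann series, $X$ is invertible and $|X^{-1}|_{K_+}\le8K\rho^{-5}$.

Extend $X^{-1}$ by zero. Multiplying by $h+1_{R_+}=G_R^{-1}-1_T$ on either side shows that
\[
G_{R_+}=G_R+G_RX^{-1}G_R .
\]
Therefore, by \eqref{sizes},
\[
|G_{R_+}|_{K_+}\le K^\beta+8K^{2\beta+1}\rho^{-5}\le Q\rho^{-5}\le K_+^\beta .
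\]
This proves (G2).

\subsubsection{{\bf Nondegeneracy}}
Let $(c,S,p)$ be a new well and let $x\in B(c,2r_+)$. Take $R_+=\CR_+(c,3r_+)$, and define $R$ and $T$ by \eqref{RT}. The matrix of the new well is $M_+=1_S(1-G_{R_+})1_S$. By \eqref{res} we have $G_{R_+}=G_R+G_R1_TG_{R_+}$, so
\[
M_+-D_S=\big[1_S(1-G_R)1_S-D_S\big]-\big[1_SG_R1_T\big]G_{R_+}1_S .
\]
The sets $S$ and $T$ are disjoint subsets of $R$. So, up to sign, both brackets are submatrices of $1_S(1-G_R)1_R-D_S$. By (P1), Lemma~\ref{l.local} bounds them by $e^{-K/3}$. Moreover $\|G_{R_+}\|\le CK_+^{3\beta}$, by \eqref{jets} and the previous step. Hence
\[
\|M_+-D_S\|\le e^{-K/4}.
\]
It follows that $|M_+|\le1-1/K+e^{-K/4}\le1-1/K_+$.

Now regard $M_+$ and $D_S$ as $S\times S$ matrices, and let $f_+=\det M_+$. Since $\#S\le6K$ and $\|D_S\|\le CK^{3\beta}$, Lemma~\ref{l.det} gives $\|f_+-F\|\le e^{-K/5}\le\rho^3$. By (P3) and \eqref{sizes},
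\[
|f_+^{(p)}(x)|\ge\rho^3\ge K_+^{-\beta}.
\]
This proves (G3), and with it Theorem~\ref{t.iter}.\qed

\section{{\bf Uniform Positivity: Proof of Theorem~\ref{t.main}}}\label{s.pos}

Fix $K_0$ large enough for Lemma~\ref{l.start} and for Theorem~\ref{t.iter} to apply to all $K\ge K_0$. Let $\lambda\ge\lambda_0(v,K_0)$. Let $\nu$ be the image of $dN$ under $E\mapsto E/\lambda$, and put $\kappa=1/(21\beta^2)$.

\begin{prop}\label{p.ids}
For all $t\in\R$ and $\delta>0$ we have $\nu\big((t-\delta,t+\delta)\big)\le K_0\delta^\kappa$.
\end{prop}

\begin{proof}
Take $E=\lambda t$. We first show that a $K$-good system with $K$ large and $r\le K^{-3\tau}$ yields
\begin{equation}\label{onescale}
\nu\big((t-K^{-\beta},t+K^{-\beta})\big)\le1/K .
\end{equation}
Fix a phase $x$ at which the eigenvalue counting measures converge, and let $R=\CR(x,r)$. Then $R=\{n:x+n\alpha\in\Omega\}$, where
\[
\Omega=\bigcup_j\bigcup_{s\in S_j}B(c_j+s\alpha,r),\qquad \operatorname{Leb}(\Omega)\le12Kr\le1/K .
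\]
The matrix $G_R$ is symmetric, so by Schur's test its norm on $\ell^2$ is at most $|G_R|\le K^\beta$. Let $h_n$ be the restriction of $h(x)$ to $[1,n]$. If $\psi$ is supported in $[2,n-1]\setminus R$, then $h_n\psi=(h+1_R)\psi$, and so
\[
\|h_n\psi\|_{\ell^2}\ge K^{-\beta}\|\psi\|_{\ell^2}.
\]
The space of such $\psi$ therefore meets the spectral subspace of $h_n$ for $(-K^{-\beta},K^{-\beta})$ only in $0$. So $h_n$ has at most $\#(R\cap[1,n])+2$ eigenvalues in this interval. Divide by $n$ and let $n\to\infty$. The orbit of $x$ is equidistributed and the interval is open, so \eqref{onescale} follows.

Lemma~\ref{l.start} and Theorem~\ref{t.iter} give scales $K_0<K_1<\cdots$ tending to infinity, with $K_{k+1}\le K_k^{21\beta}$, such that \eqref{onescale} holds at $K_k$ for every $k\ge1$. If $K_{k+1}^{-\beta}<\delta\le K_k^{-\beta}$ with $k\ge1$, then
\[
\nu\big((t-\delta,t+\delta)\big)\le K_k^{-1}\le K_{k+1}^{-1/(21\beta)}\le\delta^\kappa .
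\]
If $\delta>K_1^{-\beta}$, then $K_0\delta^\kappa\ge1$ and there is nothing to prove.
\end{proof}

For $\delta\ge0$, put
\[
u_\delta(t)=\int\log\max\{|t-s|,\delta\}\,d\nu(s).
\]
By \eqref{thouless}, $L(\lambda t,\lambda)=\log\lambda+u_0(t)$. By Fubini's theorem and Proposition~\ref{p.ids},
\begin{equation}\label{trunc}
0\le u_\delta(t)-u_0(t)=\int_0^\delta\nu\big((t-y,t+y)\big)\frac{dy}{y}\le\frac{K_0}{\kappa}\,\delta^\kappa .
\end{equation}
Since $u_1\ge0$, the choice $\delta=1$ gives $L(E,\lambda)\ge\log\lambda-K_0/\kappa$ for every $E$. This proves Theorem~\ref{t.main}.\qed

\section{{\bf Continuity: Proof of Theorem~\ref{t.cont}}}\label{s.cont}

Let $0<|E-E'|\le1$, and put $t=E/\lambda$ and $t'=E'/\lambda$. Then $|t-t'|\le|E-E'|$. Proposition~\ref{p.ids} gives
\[
|N(E)-N(E')|\le2K_0|E-E'|^\kappa .
\]
For $\delta>0$, the function $u_\delta$ is Lipschitz with constant $1/\delta$. Hence, by \eqref{trunc},
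\[
|L(E,\lambda)-L(E',\lambda)|\le\frac{K_0}{\kappa}\,\delta^\kappa+\frac{|E-E'|}{\delta}.
\]
Taking $\delta=|E-E'|^{1/2}$ proves Theorem~\ref{t.cont} with $\sigma=\kappa/2$.\qed

\begin{proof}[Proof of Corollary~\ref{c.local}]
The cosine-type assumption was used only to describe the zeros of $v-t$ in Lemma~\ref{l.start}. Under the hypothesis of the corollary, the same compactness argument proves that lemma for $t\in J$. So Proposition~\ref{p.ids} holds for $t\in J$. The estimates for $L$ and $N$ use it only at $t=E/\lambda$ and $t'=E'/\lambda$.
\end{proof}

\appendix

\section{{\bf Proof of Lemmas~\ref{l.det}--\ref{l.local}}}\label{s.app}

\begin{proof}[Proof of Lemma~\ref{l.det}]
The modulus of a determinant is at most the product of the $\ell^1$ norms of its rows. So all cofactors of $X$ have modulus at most $1$, and the first bound follows from Cramer's rule. For $k\le2$, the $k$th derivative of a determinant is a sum of $s^k$ determinants, each with at most two differentiated rows. This gives the second bound. For the third, replace the rows of $X$ by those of $Y$ one at a time. This writes $\det X-\det Y$ as a sum of $s$ determinants, each with one row from $X-Y$, and we differentiate them in the same way.
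\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.nodes}]
If $Z$ is empty, (ii) holds with no nodes. If $p=1$, then $Z$ has diameter at most $2Q\rho^5\le\rho^3$, and any point of $Z$ serves as the node.

Let $p=2$. Changing the sign of $f$ if necessary, we have $f''\ge1/Q$. Put $a=\min Z$ and $b=\max Z$. If (i) fails, then $b-a>\rho$, and we take $a$ and $b$ as the nodes. For $y\in Z$, convexity gives
\[
-\rho^5\le f(y)\le\rho^5-\frac{(y-a)(b-y)}{2Q}.
\]
One of $y-a$ and $b-y$ exceeds $\rho/2$, so the other is at most $8Q\rho^4\le\rho^3$. Next, Taylor's formula gives
\[
2\rho^5\ge f(b)-f(a)\ge f'(a)(b-a)+\frac{(b-a)^2}{2Q}.
\]
Hence $-f'(a)\ge\rho/(2Q)-2\rho^4\ge\rho/(3Q)$. By symmetry, $f'(b)\ge\rho/(3Q)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.local}]
The norm is a supremum over rows, so we may assume that $T$ is a single cluster $n+S_j$. Replacing $x$ by $x+n\alpha$ and $R$ by $R-n$, we may also assume that $T=S_j$ and $x\in B(c_j,2r)$. Let $Y$ be the union of all the other clusters at $x$. By (G1), $\operatorname{dist}(T,Y)\ge Kd$. With (G2) and \eqref{jets}, this gives
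\[
\|1_TG_R1_Y\|_{2d}\le e^{-K/2}\|G_R\|_d\le CK^{3\beta}e^{-K/2}.
\]
By the definition of $M_j$ and by \eqref{res},
\[
1_T(1-G_R)1_R-D_T=-1_TG_R1_{R\setminus T}+1_TG_R(1_R-1_{R_j})G_{R_j}1_T .
\]
Both $R$ and $R_j$ are admissible at $x$ and contain $T$. So $R\setminus T$ and the symmetric difference of $R$ and $R_j$ lie in $Y$, and $\|G_{R_j}\|_d\le CK^{3\beta}$. The right side therefore has $\|\cdot\|_{2d}$ norm at most $CK^{6\beta}e^{-K/2}\le e^{-K/3}$.
\end{proof}

\end{document}
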